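\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Zcc}{\mathcal{Z}^{\textup{cc}}}
\newcommand{\Zirr}{\mathcal{Z}^{\textup{irr}}}
\newcommand{\zcc}{\zeta^{\textup{cc}}}
\newcommand{\zirr}{\zeta^{\textup{irr}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Diag}{Diag}

\title[Bivariate zeta functions of groups of type $F$, $G$, and $H$]{Bivariate zeta functions of groups of type $F$, $G$, and $H$: an elementary computation}
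\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lins de Araujo determined the bivariate conjugacy class zeta functions of the nilpotent groups of type $F$, $G$, and $H$ by analysing the minors of their commutator matrices and evaluating $\p$-adic integrals. We give a short, self-contained proof of her formulae which uses neither, and which is valid over every compact discrete valuation ring. In types $G$ and $H$, the size of a conjugacy class is found by one division of polynomials. All three formulae then come from a single geometric sum. We also derive her formulae for the bivariate representation zeta functions from a recursion.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}\label{intro}

In~\cite{LinsI}, Lins de Araujo attached two bivariate Dirichlet series to each unipotent group scheme over the ring of integers of a number field, and in~\cite{LinsII} she computed them for three families of groups of nilpotency class~$2$. The main theorem of~\cite{LinsII}, whose proof takes up most of that paper, gives the series which counts conjugacy classes. Our purpose is to prove this theorem by a direct count.

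\begin{dfn}
For a finite group $G$ and a complex variable $s$, set
\[\zcc_G(s)=\sum_{C}|C|^{-s}\qquad\text{and}\qquad\zirr_G(s)=\sum_{\chi}\chi(1)^{-s},\]
where $C$ runs over the conjugacy classes and $\chi$ over the irreducible complex characters of~$G$.
\end{dfn}

Throughout, $\lri$ is a compact discrete valuation ring with maximal ideal $\p=\pi\lri$ and residue field $\F_q$, and $R_N=\lri/\p^N$. There is no restriction on the characteristic of $\lri$ or of~$\F_q$.

\begin{dfn}
Let $\G$ be a unipotent group scheme over~$\lri$. The \emph{bivariate conjugacy class} and \emph{bivariate representation zeta functions} of $\G(\lri)$ are
\[\mathcal{Z}^{\ast}_{\G(\lri)}(s_1,s_2)=\sum_{N=0}^{\infty}\zeta^{\ast}_{\G(R_N)}(s_1)\,q^{-Ns_2},\qquad\ast\in\{\textup{cc},\textup{irr}\}.\]
\end{dfn}

When $\lri$ ranges over the completions of the ring of integers of a number field, these are the Euler factors of the series of~\cite{LinsI}. We put $T_1=q^{-s_1}$ and $T_2=q^{-s_2}$, and compute with formal power series in~$T_2$.

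The groups in question were introduced by Stasinski and Voll~\cite{StVo14}.

\begin{dfn}\label{fgh}
Let $n\geq1$ and $\delta\in\{0,1\}$. The $\Z$-Lie lattices $\mathcal{F}_{n,\delta}$, $\mathcal{G}_n$, and $\mathcal{H}_n$ have a basis consisting of elements $x_1,\dots,x_a$ and of $b$ central elements $y_{ij}$, with the following brackets.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|c|c}
 & \text{brackets} & a & b\\ \hline
\mathcal{F}_{n,\delta} & [x_i,x_j]=y_{ij},\quad 1\leq i<j\leq a & 2n+\delta & \binom{2n+\delta}{2}\\
\mathcal{G}_n & [x_i,x_{n+j}]=y_{ij},\quad 1\leq i,j\leq n & 2n & n^2\\
\mathcal{H}_n & [x_i,x_{n+j}]=[x_j,x_{n+i}]=y_{ij},\quad 1\leq i\leq j\leq n & 2n & \binom{n+1}{2}
\end{array}
\]
Up to antisymmetry, all other brackets of basis elements are zero.
\end{dfn}

The associated group schemes, whose group law is recalled in Section~\ref{prim}, are written $F_{n,\delta}$, $G_n$, and $H_n$ and are said to be of type $F$, $G$, and $H$. From now on, $\G$ is one of them.

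\subsection{Bivariate conjugacy class zeta functions}
The following is \cite[Theorem~1.4]{LinsII}. It is stated there for completions of rings of integers and, in types $G$ and $H$, for $n\geq2$.

\begin{thm}\label{thmcc}
For all $n\geq1$ and $\delta\in\{0,1\}$,
\begin{align*}
&\Zcc_{F_{n,\delta}(\lri)}(s_1,s_2)=
\frac{1-q^{\binom{2n+\delta-1}{2}}T_1^{2n+\delta-1}T_2}
{(1-q^{\binom{2n+\delta}{2}}T_2)(1-q^{\binom{2n+\delta}{2}+1}T_1^{2n+\delta-1}T_2)},\\[1ex]
&\Zcc_{G_n(\lri)}(s_1,s_2)=\\
&\frac{(1-q^{2\binom{n}{2}}T_1^{n}T_2)(1-q^{2\binom{n}{2}+1}T_1^{2n-1}T_2)+q^{n^2}T_1^{n}T_2(1-q^{-n})(1-q^{1-n}T_1^{n-1})}
{(1-q^{n^2}T_2)(1-q^{n^2}T_1^{n}T_2)(1-q^{n^2+1}T_1^{2n-1}T_2)},\\[1ex]
&\Zcc_{H_n(\lri)}(s_1,s_2)=\\
&\frac{(1-q^{\binom{n}{2}}T_1^{n}T_2)(1-q^{\binom{n}{2}+2}T_1^{2n-1}T_2)+q^{\binom{n+1}{2}}T_1^{n}T_2(1-q^{1-n})(1-q^{1-n}T_1^{n-1})}
{(1-q^{\binom{n+1}{2}}T_2)(1-q^{\binom{n+1}{2}+1}T_1^{n}T_2)(1-q^{\binom{n+1}{2}+1}T_1^{2n-1}T_2)}.
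\end{align*}
\end{thm}

We prove Theorem~\ref{thmcc} in Sections~\ref{prim} and~\ref{pcc}, without using any result from the literature. Setting $s_1=0$ gives the Euler factors of the class number zeta functions of \cite[Corollary~1.5]{LinsII}.

The proof in~\cite{LinsII} starts from a $\p$-adic integral, established in~\cite{LinsI}, whose integrand involves the minors of all sizes up to $a-1$ of an $a\times b$-matrix of linear forms. It determines their norms by constructing suitable submatrices, separately for each type, and then evaluates the resulting integrals.

Other approaches are known in types $F$ and $G$. Rossmann~\cite{Ro18} obtains the class number zeta functions in type~$F$ from average sizes of kernels. Groups of type $F$ and $G$ are the graphical groups of complete and complete bipartite graphs, so they fall under the theory of cographical groups of Rossmann and Voll~\cite{RoVo24}. That theory rests on toric geometry and $\p$-adic integration; it also applies to bivariate zeta functions, and the first formula of Theorem~\ref{thmcc} is rederived in \cite[Section~8.5]{RoVo24}. For class number zeta functions in type $G$, see also~\cite{RoVo25,Zo22}; for the class sizes of graphical groups over~$\F_q$, see~\cite{Ro22}. In type $H$, whose relations do not come from a graph, we know of no earlier proof of Theorem~\ref{thmcc} besides the original one.

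Our simplification is to write the bracket in types $G$ and $H$ as $uv'-u'v$, where $u,v,u',v'$ are linear forms. Division by $u$ then solves the equation $uv'=u'v$ over $R_N$, for both types at once; see Proposition~\ref{size}. This takes the place of the analysis of minors. The other steps use familiar devices. Counting classes by means of the images of the maps $[x,\,\cdot\,]$ is standard~\cite{ObVo15,LinsI,Ro22}. So is sorting primitive vectors by their $\p$-adic distance from a smooth cone; compare~\cite{Ig00} and \cite[Section~7]{Ro18}.

\subsection{Bivariate representation zeta functions}
For completeness, we also prove the other explicit formula of~\cite{LinsII}, namely \cite[Theorem~1.6]{LinsII}. Write
\[(X;Y)_r=\prod_{k=0}^{r-1}(1-XY^k),\qquad\binom{j}{i}_X=\frac{(X^{i+1};X)_{j-i}}{(X;X)_{j-i}}.\]
For $I=\{i_1<\dots<i_l\}\subseteq\{0,\dots,n-1\}$, put $i_{l+1}=n$, $\mu_k=i_{k+1}-i_k$, and $\binom{n}{I}_X=\prod_{k=1}^{l}\binom{i_{k+1}}{i_k}_X$. In types $G$ and $H$, put $\delta=0$.

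\begin{thm}\label{thmirr}
For $0\leq i\leq n$, let $Q_i=q^{b_n-b_i+2i+\delta}\,T_1^{n-i}T_2$. Then
\[\Zirr_{\G(\lri)}(s_1,s_2)=\frac{1}{1-Q_n}\sum_{I\subseteq\{0,\dots,n-1\}}f_{\G,I}(q^{-1})\prod_{i\in I}\frac{Q_i}{1-Q_i},\]
where $f_{\G,I}$ and $b_i$ are as follows.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c}
\G & f_{\G,I}(X) & b_i\\ \hline
F_{n,\delta} & \binom{n}{I}_{X^2}(X^{2(i_1+\delta)+1};X^2)_{n-i_1} & \binom{2i+\delta}{2}\\
G_n & \binom{n}{I}_{X}(X^{i_1+1};X)_{n-i_1} & i^2\\
H_n & (X^{i_1+1};X)_{n-i_1}\prod_{k=1}^{l}(X^2;X^2)_{\lfloor\mu_k/2\rfloor}^{-1} & \binom{i+1}{2}
\end{array}
\]
\end{thm}

The proof, in Section~\ref{pirr}, is independent of that of Theorem~\ref{thmcc}. In~\cite{LinsII}, Theorem~\ref{thmirr} is deduced from the Kirillov orbit method and from the enumeration of matrices by elementary divisors in \cite[Proposition~3.4]{StVo14}. We need only elementary character theory and the classical numbers of matrices of given rank over~$\F_q$. The block reduction which we use is not new; compare \cite[Section~3]{StVo14} and~\cite{Ev02}.

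\subsection{Notation}
We use the following symbols throughout.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l}
$V_N$ & the free $R_N$-module with basis $x_1,\dots,x_a$\\
$W_N$ & the free $R_N$-module with basis the $y_{ij}$\\
$\xi_i$, $\xi_i'$ & the coordinates of $x,x'\in V_N$\\
$V_N^{*}$ & $V_N\setminus\pi V_N$, for $N\geq1$\\
$\gamma_N(x)$ & the cardinality of the submodule $[x,V_N]$ of $W_N$
\end{tabular}
\end{center}
A vector or linear form over $R_N$, $N\geq1$, is \emph{primitive} if one of its coefficients is a unit. Thus $V_N^*$ is the set of primitive vectors in $V_N$.

\section{Bivariate zeta functions and primitive vectors}\label{prim}

As constructed in \cite[Section~2.4]{StVo14}, the group $\G(R_N)$ is the set $V_N\times W_N$ with multiplication
\[(x,z)(x',z')=\Big(x+x',\;z+z'+\sum_{i>j}\xi_i\xi_j'[x_i,x_j]\Big).\]
The subgroup $\{0\}\times W_N$ is central, and
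\begin{equation}\label{conj}
(x',z')^{-1}(x,z)(x',z')=(x,\;z+[x,x']).
\end{equation}
In particular, the conjugacy class of $(x,z)$ has $\gamma_N(x)$ elements.

\begin{lem}\label{reduction}
Put $U=q^bT_2$. Then
\[(1-U)\,\Zcc_{\G(\lri)}(s_1,s_2)=1+\sum_{N=1}^{\infty}U^N\sum_{x\in V_N^*}\gamma_N(x)^{-1-s_1}.\]
\end{lem}

\begin{proof}
Let $S_N=\sum_{x\in V_N}\gamma_N(x)^{-1-s_1}$. Giving each element of a class $C$ the weight $|C|^{-1-s_1}$, we find that $\zcc_{\G(R_N)}(s_1)=q^{bN}S_N$. The left-hand side is therefore $1+\sum_{N\geq1}(S_N-S_{N-1})U^N$.

Multiplication by $\pi$ gives isomorphisms $V_{N-1}\to\pi V_N$ and $W_{N-1}\to\pi W_N$, and the second maps $[x,V_{N-1}]$ onto $[\pi x,V_N]$. Hence the vectors in $\pi V_N$ contribute exactly $S_{N-1}$ to~$S_N$.
\end{proof}

\section{Counting conjugacy classes---proof of Theorem~\ref{thmcc}}\label{pcc}

In Section~\ref{forms} we single out and count certain degenerate vectors. In Section~\ref{sizes} we express $\gamma_N(x)$ in terms of them, and in Section~\ref{sum} we sum the series of Lemma~\ref{reduction}.

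\subsection{Commutators and linear forms}\label{forms}
In type $G$, let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent variables. In type $H$, let $X_1,\dots,X_n$ be independent variables and put $Y_i=X_i$. In both cases we identify $y_{ij}$ with the monomial $X_iY_j$, which embeds $W_N$ in a polynomial ring over $R_N$. We identify $x\in V_N$ with the pair of linear forms
\[(u,v)=\Big(\sum_{i=1}^n\xi_iX_i,\;\sum_{i=1}^n\xi_{n+i}Y_i\Big).\]
The brackets of Definition~\ref{fgh} then read
\begin{equation}\label{bracket}
[(u,v),(u',v')]=uv'-u'v.
\end{equation}

\begin{dfn}
In types $G$ and $H$, a vector $(u,v)\in V_k^*$ is \emph{degenerate} if one of $u$, $v$ is a scalar multiple of the other. In type $F$, no vector is degenerate. For $x\in V_N^*$, let $m(x)$ be the largest $k\in\{1,\dots,N\}$ such that $x$ is degenerate modulo~$\p^k$, and let $m(x)=0$ if there is no such~$k$.
\end{dfn}

\begin{lem}\label{count}
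For $k\geq1$, the number of degenerate vectors in $V_k^*$ is $\kappa q^{dk}$, where
\[(\kappa,d)=\begin{cases}
(0,\,0)&\text{in type }F,\\
\big(2(1-q^{-n}),\;n\big)&\text{in type }G,\\
\big((1+q^{-1})(1-q^{-n}),\;n+1\big)&\text{in type }H.
\end{cases}\]
\end{lem}

\begin{proof}
In types $G$ and $H$, the degenerate vectors fall into two disjoint families: either $u$ is primitive and $v\in R_ku$, or $v$ is primitive and $u\in\pi R_kv$. In each family there are $(1-q^{-n})q^{nk}$ choices for the primitive form. In type $G$ the other form must be zero, as $u$ and $v$ have no variable in common. In type $H$ it can be chosen in $q^k$ and $q^{k-1}$ ways, respectively.
\end{proof}

\subsection{Sizes of conjugacy classes}\label{sizes}

\begin{pps}\label{size}
For all $x\in V_N^*$,
\[\gamma_N(x)=q^{(a-1)N-(n-1)m(x)}.\]
\end{pps}

\begin{proof}
Neither side changes if we multiply $x$ by a unit, renumber the indices or, in types $G$ and $H$, exchange the roles of $(u,X)$ and $(v,Y)$. We may thus assume that $\xi_1=1$. Then $V_N=R_Nx\oplus V'$, where $V'=\{x'\in V_N\mid\xi_1'=0\}$. Since $[x,x]=0$, we have $[x,V_N]=[x,V']$, so that
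\[\gamma_N(x)=q^{(a-1)N}/|K|,\qquad\text{where }K=\{x'\in V'\mid[x,x']=0\}.\]
Writing $m=m(x)$, we have to show that $|K|=q^{(n-1)m}$.

\smallskip\noindent
\textbf{Type $F$.} Here $m=0$. For $x'\in V'$ and $j\geq2$, the coefficient of $y_{1j}$ in $[x,x']$ is~$\xi_j'$. Hence $K=\{0\}$.

\smallskip\noindent
\textbf{Types $G$ and $H$.} Let $\lambda$ be the coefficient of $X_1$ in $v$, which is zero in type~$G$. Then $v=\lambda u+w$, where $w$ does not involve~$X_1$. For $x'=(u',v')\in V'$, equation~\eqref{bracket} becomes
\[[x,x']=u\,(v'-\lambda u')-u'w.\]
As a polynomial in $X_1$, the form $u$ is monic of degree one, while $u'w$ is constant. Therefore
\[x'\in K\quad\Longleftrightarrow\quad v'=\lambda u'\ \text{ and }\ u'w=0.\]
So $|K|$ is the number of linear forms $u'$ in $X_2,\dots,X_n$ with $u'w=0$.

As $u$ is primitive, $x$ is degenerate modulo $\p^k$ if and only if $v$ is a scalar multiple of $u$ modulo~$\p^k$. Comparing coefficients of $X_1$, we see that this means $w\equiv0\bmod\p^k$. Hence $w=\pi^mw_0$ for a primitive linear form $w_0$; if $m=N$, any primitive form will do. Up to a unit, $w_0$ is monic in one of the variables, so it is not a zero divisor. Thus $u'w=0$ if and only if $\pi^mu'=0$. This leaves $q^m$ choices for each of the $n-1$ coefficients of~$u'$.
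\end{proof}

\subsection{Summation}\label{sum}
Put
\[t=q^{-1}T_1,\qquad\tau=t^{n-1},\qquad A=q^at^{a-1}U=q^{b+1}T_1^{a-1}T_2,\qquad B=q^{d-a}\tau^{-1}A.\]
For $x\in V_N^*$, Proposition~\ref{size} and a telescoping sum give
\[\gamma_N(x)^{-1-s_1}=t^{(a-1)N}\tau^{-m(x)}=t^{(a-1)N}\Big(1+(1-\tau)\sum_{k=1}^{m(x)}\tau^{-k}\Big).\]
The set $V_N^*$ has $(1-q^{-a})q^{aN}$ elements. For $1\leq k\leq N$, those with $m(x)\geq k$ are the lifts of the degenerate vectors in $V_k^*$, and by Lemma~\ref{count} there are $\kappa q^{dk}q^{a(N-k)}$ of them. Consequently,
\[U^N\sum_{x\in V_N^*}\gamma_N(x)^{-1-s_1}=(1-q^{-a})A^N+\kappa(1-\tau)\sum_{k=1}^{N}A^{N-k}B^k.\]
Summing over $N$ and applying Lemma~\ref{reduction}, we obtain one formula for all three types:
\begin{equation}\label{uniform}
\Zcc_{\G(\lri)}(s_1,s_2)=\frac{1}{(1-U)(1-A)}\left(1-q^{-a}A+\kappa(1-\tau)\frac{B}{1-B}\right).
\end{equation}

It remains to substitute. In type $F$ we have $\kappa=0$ and $b+1-a=\binom{a-1}{2}$, so \eqref{uniform} is the first formula of Theorem~\ref{thmcc}. In types $G$ and $H$ we have $a=2n$ and $B=q^{b+d-n}T_1^nT_2$. Write \eqref{uniform} over the denominator $(1-U)(1-B)(1-A)$. Since $q^{-a}A=q^{-d}\tau B$, the numerator is
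\begin{multline*}
(1-q^{-d}\tau B)(1-B)+\kappa(1-\tau)B\\
=(1-q^{-d}B)(1-\tau B)+(\kappa-1+q^{-d})(1-\tau)B.
\end{multline*}
Here $\tau=q^{1-n}T_1^{n-1}$, and the other terms take the following values.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
\G & B & q^{-d}B & \tau B & \kappa-1+q^{-d}\\ \hline
G_n & q^{n^2}T_1^nT_2 & q^{2\binom{n}{2}}T_1^nT_2 & q^{2\binom{n}{2}+1}T_1^{2n-1}T_2 & 1-q^{-n}\\
H_n & q^{\binom{n+1}{2}+1}T_1^nT_2 & q^{\binom{n}{2}}T_1^nT_2 & q^{\binom{n}{2}+2}T_1^{2n-1}T_2 & q^{-1}(1-q^{1-n})
\end{array}
\]
These give the second and third formulae, and Theorem~\ref{thmcc} is proved.\qed

\begin{rmk}
The number $m(x)$ is implicit in \cite[Sections~3.3 and~3.4]{LinsII}. The integrands found there depend on the norms of $u$ and $v$ in type $G$, and on the $2\times2$-minors of the matrix with rows $u$ and $v$ in type~$H$. Proposition~\ref{size} is the counterpart over $R_N$ of those computations.
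\end{rmk}

\section{Counting irreducible characters---proof of Theorem~\ref{thmirr}}\label{pirr}

For $0\leq j\leq n$ and a ring $R$, let $\M_j(R)$ be the module of alternating $(2j+\delta)\times(2j+\delta)$-matrices over $R$ in type $F$, of all $j\times j$-matrices in type $G$, and of symmetric $j\times j$-matrices in type~$H$. It is free of rank~$b_j$. For $M\in\M_j(R_N)$, put $e(M)=|\im M|^{1/2}$ in type $F$ and $e(M)=|\im M|$ otherwise, and set
\[E_j(N)=\sum_{M\in\M_j(R_N)}e(M)^{-2-s_1}.\]

\begin{lem}\label{chars}
For all $N\geq0$, we have $\zirr_{\G(R_N)}(s_1)=q^{aN}E_n(N)$.
\end{lem}

\begin{proof}
This is the usual argument for groups of class~$2$. Both sides are $1$ for $N=0$. For $N\geq1$, fix an additive character $\psi$ of $R_N$ which is nontrivial on $\pi^{N-1}R_N$, and hence on every nonzero ideal. Each character of $W_N$ is then $\psi\circ\phi$ for a unique linear map $\phi\colon W_N\to R_N$. The values $\phi(y_{ij})$ define a matrix $M\in\M_n(R_N)$, and $\phi\mapsto M$ is a bijection. The form $\phi([x,x'])$ on $V_N$ has Gram matrix $M$ in type $F$ and $\left(\begin{smallmatrix}0&M\\-M^{\textup{tr}}&0\end{smallmatrix}\right)$ otherwise, so its radical has index $e(M)^2$.

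Let $\chi$ be an irreducible character lying over $\psi\circ\phi$. By~\eqref{conj},
\[\chi(x,z)=\psi(\phi([x,x']))\,\chi(x,z)\qquad\text{for all }x'\in V_N,\]
so $\chi(x,z)=0$ unless $x$ lies in the radical. If it does, then $(x,z)$ acts as a scalar, by~\eqref{conj} and Schur's lemma, and $|\chi(x,z)|=\chi(1)$. Thus $\langle\chi,\chi\rangle=1$ gives $\chi(1)=e(M)$. By Frobenius reciprocity, the squares of the degrees of these characters add up to $|V_N|=q^{aN}$, so there are $q^{aN}e(M)^{-2}$ of them.
\end{proof}

Say that a matrix in $\M_j(\F_q)$ has \emph{defect} $i$ if its rank is $2(j-i)$ in type $F$, or $j-i$ in types $G$ and~$H$. By the classical counts of Landsberg~\cite{La93}, Carlitz~\cite{Ca54}, and MacWilliams~\cite{Ma69}, the number of such matrices is $p_{j,i}\,q^{b_j-b_i}$ for every prime power $q$, where, with $X=q^{-1}$,
\begin{equation}\label{ranks}
p_{j,i}=\begin{cases}
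\binom{j}{i}_{X^2}(X^{2(i+\delta)+1};X^2)_{j-i}&\text{in type }F,\\[0.5ex]
\binom{j}{i}_{X}(X^{i+1};X)_{j-i}&\text{in type }G,\\[0.5ex]
(X^{i+1};X)_{j-i}\,(X^2;X^2)_{\lfloor(j-i)/2\rfloor}^{-1}&\text{in type }H.
\end{cases}
\end{equation}

\begin{lem}\label{recursion}
For $N\geq1$ and $0\leq j\leq n$,
\[Q_j^NE_j(N)=\sum_{i=0}^{j}p_{j,i}\,Q_i^NE_i(N-1).\]
\end{lem}

\begin{proof}
Fix $\overline{M}\in\M_j(\F_q)$ of defect~$i$. The maps $M\mapsto gMh$ with $g$ and $h$ invertible, and with $h=g^{\textup{tr}}$ in types $F$ and $H$, permute $\M_j(R_N)$ and preserve~$e$. In summing over the lifts of $\overline{M}$, we may therefore assume that $\overline{M}=\Diag(\overline{P},0)$ with $\overline{P}$ invertible. The lifts have the form
\[M=\begin{pmatrix}P&L\\L'&D\end{pmatrix},\]
with $q^{(b_j-b_i)(N-1)}$ choices for $(P,L,L')$ and with $D\in\pi\M_i(R_N)$ arbitrary.

Row and column operations take $M$ to $\Diag(P,D-L'P^{-1}L)$. The matrix $L'P^{-1}L$ lies in $\pi\M_i(R_N)$, because $L\equiv0\bmod\p$ and the inverse of an alternating or symmetric matrix is of the same kind. For fixed $(P,L,L')$, we can thus write $D-L'P^{-1}L=\pi M'$, where $M'$ runs once through $\M_i(R_{N-1})$ as $D$ varies. Moreover, $e(M)=q^{(j-i)N}e(M')$. The lifts of all matrices of defect $i$ therefore contribute
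\[p_{j,i}\,q^{(b_j-b_i)N}q^{-(2+s_1)(j-i)N}E_i(N-1)=p_{j,i}\,(Q_i/Q_j)^NE_i(N-1)\]
to $E_j(N)$.
\end{proof}

Set $\Psi_j=(1-Q_j)\sum_{N\geq0}E_j(N)Q_j^N$. As $Q_n=q^aT_2$, Lemma~\ref{chars} shows that $\Zirr_{\G(\lri)}(s_1,s_2)=\Psi_n/(1-Q_n)$. Summing the identity of Lemma~\ref{recursion} over $N$, and using $E_j(0)=p_{j,j}=1$, we get
\[\Psi_j=1+\sum_{i<j}p_{j,i}\,\frac{Q_i}{1-Q_i}\,\Psi_i.\]
By iteration,
\[\Psi_n=\sum_{I\subseteq\{0,\dots,n-1\}}\ \prod_{k=1}^{l}p_{i_{k+1},i_k}\,\frac{Q_{i_k}}{1-Q_{i_k}}.\]
Finally, \eqref{ranks} and the rule $(X;Y)_r\,(XY^r;Y)_{r'}=(X;Y)_{r+r'}$ give $\prod_{k=1}^{l}p_{i_{k+1},i_k}=f_{\G,I}(q^{-1})$. Theorem~\ref{thmirr} follows.\qed

\end{document}
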